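# Palindromes and the Etingof–Gelaki R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Gelaki proved that the twist attached to a symplectic hierarchy of finite groups is minimal, and they computed its R-matrix. We give a short proof of both statements, using only the orthogonality of characters of a finite abelian group. If the group elements are written as palindromes $a_1\cdots a_na_n\cdots a_1$, then the R-matrix is, up to a scalar, the character table of an abelian group.

## 1. The theorem, earlier proofs, and what is new

Let $G$ be a finite group, and give $\mathbb C[G]$ the coproduct $\Delta(g)=g\otimes g$. A *twist* is an invertible element $F\in\mathbb C[G]^{\otimes2}$ such that

$$
(\Delta\otimes\mathrm{id})(F)\,F_{12}=(\mathrm{id}\otimes\Delta)(F)\,F_{23},\qquad
(\varepsilon\otimes\mathrm{id})(F)=(\mathrm{id}\otimes\varepsilon)(F)=1. \tag{1}
$$

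Drinfeld's construction [D] turns a twist into a triangular Hopf algebra $\mathbb C[G]^F$, with coproduct $F^{-1}\Delta(\cdot)F$ and R-matrix $R=F_{21}^{-1}F$. The twist and this Hopf algebra are called *minimal* if $R$ is a nondegenerate tensor, that is, if the coefficient matrix of $R=\sum r_{gh}\,g\otimes h$ is invertible.

Let $K$ be a finite abelian group of odd order. Squaring is an automorphism of $K$, and we write its inverse as $x\mapsto x^{1/2}$. A *symplectic form* on $K$ is a nondegenerate bicharacter $\omega:K\times K\to\mathbb C^\times$ with $\omega(b,a)=\omega(a,b)^{-1}$. Since $|K|$ is odd, $\omega(a,a)=1$.

A *symplectic hierarchy* is an iterated semidirect product

$$
G_0=1,\qquad G_i=H_i\rtimes G_{i-1}\quad(1\le i\le n),\qquad G=G_n,
$$

in which each $H_i$ is abelian of odd order and carries a symplectic form $\omega_i$ invariant under conjugation by $G_{i-1}$. Put

$$
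J_i=\frac1{|H_i|}\sum_{a,b\in H_i}\omega_i(a,b)\,a\otimes b .
$$

The invariance of $\omega_i$ says exactly that

$$
J_i\ \text{ commutes with }\ g\otimes g\ \text{ for all } g\in G_{i-1}. \tag{2}
$$

Let $A=H_1\times\cdots\times H_n$ be the direct product. Every element of $G$ equals $x_n\cdots x_1$ for a unique $x=(x_1,\dots,x_n)\in A$.

**Theorem 1** (Etingof–Gelaki [EG1, Theorem 3.1]). *For every symplectic hierarchy, $F=J_n\cdots J_1$ is a minimal twist for $\mathbb C[G]$. Its R-matrix is*

$$
R=\frac1{|G|}\sum_{x,y\in A}\ \prod_{j=1}^n
\omega_j\!\left(u_{j-1}^{-1}x_ju_{j-1},\ v_{j-1}^{-1}y_j^{1/2}v_{j-1}\right)\,
x_n\cdots x_1\otimes y_n\cdots y_1, \tag{3}
$$

*where $u_j=x_j^{1/2}\cdots x_1^{1/2}$, $v_j=y_j^{1/2}\cdots y_1^{1/2}$ and $u_0=v_0=1$.*

Formula (3) is formula (3.2) of [EG1], where $\omega_j(x,y)$ is written $e^{\langle x,y\rangle}$ and $gxg^{-1}$ is written $\rho_{j-1}(g)x$.

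### Earlier proofs

The only proof of the full theorem that I know of is the original one [EG1, (3.3)–(3.16)]. It evaluates a fourfold character sum, expands $R$ as a sum over $4n-2$ group variables, and reorders the words while tracking the conjugations in the exponents. It then proves a recursion for an auxiliary family of sums, in which the last two layers of the hierarchy are merged. Minimality is deduced from the resulting formula.

Minimality alone can also be obtained from structure theory. By work of Movshev [M] and Etingof–Gelaki [EG2, §§4–5], a twist $F$ is minimal if and only if the coalgebra $\mathbb C[G]$ with coproduct $g\mapsto(g\otimes g)F$ is simple. See [G1] for an exposition and [G2] for the extension to affine algebraic groups. This route applies to arbitrary twists. However, it requires both the criterion and an analysis of the coalgebra, and it does not give (3).

### What is new

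The new ingredient is Lemma 2 below, which computes $J_iXJ_i$ for *every* $X$ that commutes with the diagonal copy of $H_i$. Its proof is a multiplication of orthogonal idempotents. Because $X$ is arbitrary, the lemma can be nested without expanding the inner factors. With

$$
P(a)=a_1\cdots a_n\,a_n\cdots a_1\in G,\qquad \Omega(a,b)=\prod_{j=1}^n\omega_j(a_j,b_j)\qquad(a,b\in A),
$$

this immediately gives

$$
\boxed{\ R=\frac1{|G|}\sum_{a,b\in A}\Omega(a^2,b)\;P(a)\otimes P(b).\ } \tag{4}
$$

The map $P$ is a bijection, so minimality is visible in (4). Formula (3) is the same sum in other coordinates. The multiple character sums, the auxiliary recursion and the structure theory are all unnecessary.

I keep the starting point of [EG1], namely $R=J_1\cdots J_nJ_n\cdots J_1$. The character-sum identity [EG1, Lemma 3.2] is the special case $X=J_{i+1}^2$ of Lemma 2, written out in coefficients. No result of [EG1] is assumed below, not even that $F$ is a twist.

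## 2. One abelian layer

Let $K\subseteq G$ be an abelian subgroup of odd order with a symplectic form $\omega$. Put

$$
J=\frac1{|K|}\sum_{a,b\in K}\omega(a,b)\,a\otimes b,\qquad
e_b=\frac1{|K|}\sum_{a\in K}\omega(a,b)\,a\quad(b\in K).
$$

As $b$ runs over $K$, the function $\omega(\cdot,b)$ runs once over the characters of $K$. Hence the $e_b$ are orthogonal idempotents with sum $1$.

**Lemma 2.** *If $X\in\mathbb C[G]^{\otimes2}$ commutes with $a\otimes a$ for all $a\in K$, then*

$$
JXJ=\frac1{|K|}\sum_{a,b\in K}\omega(a^2,b)\,(a\otimes b)\,X\,(a\otimes b).
$$

*Proof.* Since $\omega(a,ab)=\omega(a,b)$, replacing $b$ by $ab$ in the definition of $J$ gives

$$
J=\sum_b\Delta(e_b)\,(1\otimes b).
$$

The $\Delta(e_b)$ are orthogonal idempotents commuting with $X$ and with $1\otimes K$. Therefore

$$
JXJ=\sum_b(1\otimes b)\,\Delta(e_b)X\,(1\otimes b).
$$

Squaring permutes $K$, so $\Delta(e_b)=|K|^{-1}\sum_a\omega(a^2,b)\,(a\otimes a)^2$. Substitute this, and move one factor $a\otimes a$ to the right of $X$:

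$$
JXJ=\frac1{|K|}\sum_{a,b}\omega(a^2,b)\,(a\otimes ab)\,X\,(a\otimes ab).
$$

Since $\omega(a^2,b)=\omega(a^2,ab)$, renaming $ab$ as $b$ finishes the proof. ∎

We also recall why $J$ is a twist. By its definition and the skew symmetry of $\omega$,

$$
J=\sum_b e_b\otimes b=\sum_a a\otimes e_{a^{-1}},\qquad
J_{21}=\sum_b e_b\otimes b^{-1}=J^{-1}. \tag{5}
$$

The two expressions for $J$ give the counit conditions. They also give $(\mathrm{id}\otimes\Delta)(J)=J_{12}J_{13}$ and $(\Delta\otimes\mathrm{id})(J)=J_{13}J_{23}$. Since $K$ is abelian, both sides of the first equation in (1) equal $J_{12}J_{13}J_{23}$.

## 3. Proof of Theorem 1

**$F$ is a twist.** This is the usual composition of twists. Write $F=J_nF'$, where by induction $F'=J_{n-1}\cdots J_1$ is a twist for $\mathbb C[G_{n-1}]$. By (2), $(J_n)_{12}$ commutes with $(\Delta\otimes\mathrm{id})(F')$, and $(J_n)_{23}$ commutes with $(\mathrm{id}\otimes\Delta)(F')$. So the equations (1) for the invertible element $F$ are the products of those for $J_n$ and for $F'$.

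**Formula (4).** By (5),

$$
R=F_{21}^{-1}F=J_1\cdots J_nJ_n\cdots J_1 .
$$

Thus $R=X_1$, where $X_{n+1}=1\otimes1$ and $X_i=J_iX_{i+1}J_i$. The element $X_{i+1}$ is a product of factors $J_k$ with $k>i$. By (2) it commutes with $a\otimes a$ for all $a\in H_i$, so Lemma 2 gives

$$
X_i=\frac1{|H_i|}\sum_{a_i,b_i\in H_i}\omega_i(a_i^2,b_i)\,(a_i\otimes b_i)\,X_{i+1}\,(a_i\otimes b_i).
$$

Substituting for $i=1,\dots,n$ in turn yields (4).

**Palindromes are coordinates on $G$.** For $a\in A$, define

$$
u_0=1,\qquad u_j=a_1\cdots a_j,\qquad x_j=u_{j-1}\,a_j^2\,u_{j-1}^{-1}\in H_j .
$$

For fixed $a_1,\dots,a_{j-1}$, the map $a_j\mapsto x_j$ is a bijection of $H_j$. Hence $a\mapsto x$ is a bijection of $A$. By the definition of $x_j$,

$$
x_j^{1/2}\,u_{j-1}=u_j,\qquad
x_j\cdot(a_1\cdots a_{j-1}a_{j-1}\cdots a_1)=a_1\cdots a_ja_j\cdots a_1 .
$$

It follows that

$$
u_j=x_j^{1/2}\cdots x_1^{1/2},\qquad P(a)=x_n\cdots x_1. \tag{6}
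$$

So the $u_j$ agree with those in the theorem, and $P:A\to G$ is a bijection.

**Minimality.** By (4), the coefficient matrix of $|G|R$ in the basis $\{P(a)\}$ is $(\Omega(a^2,b))_{a,b\in A}$. Since $\Omega$ is nondegenerate and $|A|$ is odd, this is the character table of $A$. It is therefore invertible.

**Formula (3).** Attach $y_j$ and $v_j$ to $b$ in the same way that $x_j$ and $u_j$ were attached to $a$. Then

$$
a_j^2=u_{j-1}^{-1}x_ju_{j-1},\qquad b_j=v_{j-1}^{-1}y_j^{1/2}v_{j-1}.
$$

Substituting these expressions and (6) into (4) gives (3), term by term. ∎

## 4. Appendix: the double of a bijective 1-cocycle

The paper [EG1] contains one other theorem, whose original proof is already short. For completeness we prove it too, again by multiplying orthogonal idempotents. This bypasses [EG1, Propositions 2.2 and 4.1]. I claim no new idea in this appendix. The computation is close to that of Lu, Yan and Zhu [LYZ, §§4–5], who recover the construction from Hopf algebras with positive bases.

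Let a finite group $Q$ act by automorphisms on a finite abelian group $B$ of any order. Let $\pi:Q\to B$ be a bijection with $\pi(gh)=\pi(g)\,(g\cdot\pi(h))$. Let $B^*$ be the character group of $B$, and let $\Gamma=B^*\rtimes Q$, where $(g\chi g^{-1})(x)=\chi(g^{-1}\cdot x)$. Define $T:B\to B$ by $\pi^{-1}(y^{-1})\,\pi^{-1}(T(y))=1$.

**Theorem 3** ([EG1, Theorem 4.2]). *The element*

$$
F=\frac1{|B|}\sum_{x\in B,\ \chi\in B^*}\chi(x)\,\pi^{-1}(x)\otimes\chi
$$

*is a minimal twist for $\mathbb C[\Gamma]$, with R-matrix*

$$
R=\frac1{|B|^2}\sum_{x,y\in B}\ \sum_{\chi,\psi\in B^*}\chi(x)\,\psi(y)^{-1}\ \psi\,\pi^{-1}(x)\otimes\pi^{-1}(T(y))\,\chi. \tag{7}
$$

*Proof.* The elements $f_x=|B|^{-1}\sum_\chi\chi(x)\chi$, for $x\in B$, are orthogonal idempotents with sum $1$ and form a basis of $\mathbb C[B^*]$. They satisfy

$$
\Delta(f_z)=\sum_{xy=z}f_x\otimes f_y,\qquad \varepsilon(f_x)=\delta_{x,1},\qquad gf_xg^{-1}=f_{g\cdot x}.
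$$

Put $p_g=f_{\pi(g)}$ for $g\in Q$. Then $F=\sum_g g\otimes p_g$, which has inverse $\sum_g g^{-1}\otimes p_g$. The counit conditions hold because $\sum_g p_g=1$ and $\pi(1)=1$. The cocycle equation gives $\Delta(p_k)=\sum_{gh=k}gp_hg^{-1}\otimes p_g$. Hence

$$
(\mathrm{id}\otimes\Delta)(F)\,F_{23}=\sum_{g,h}gh\otimes gp_h\otimes p_g=(\Delta\otimes\mathrm{id})(F)\,F_{12},
$$

so $F$ is a twist. Its R-matrix is

$$
R=F_{21}^{-1}F=\sum_{g,h\in Q}p_hg\otimes h^{-1}p_g .
$$

The families $\{p_hg\}$ and $\{h^{-1}p_g\}$, indexed by $(g,h)\in Q\times Q$, are both bases of $\mathbb C[\Gamma]$. So $R$ is nondegenerate. Expanding $p_g$ and $p_h$, with $x=\pi(g)$ and $y=\pi(h)^{-1}$, gives (7). ∎
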